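# Multiplicity fluctuations in the glasma to all orders in the color sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all cumulants of local observables of the glasma in the McLerran–Venugopalan model. The calculation holds to all orders in the color charges of both nuclei, for any $N_c$, and to leading order in $L=\ln(Q_s^2/m^2)$, where $m$ is the color neutrality scale. The Yang–Mills dynamics turns out to enter only through the mean values. In a symmetric collision, a locally defined multiplicity with mean proportional to $Q_s^2$ has the cumulants of a negative binomial distribution with $k=(N_c^2-1)Q_s^2S_\perp/(2\pi L)$. This fixes the constant that the lowest order calculation leaves undetermined. The cumulants of the transverse energy also follow in closed form.

## 1. Introduction

Particle multiplicities in hadronic and nuclear collisions fluctuate more than independent emission would allow, and are well described by a negative binomial distribution. In the Color Glass Condensate these fluctuations originate in the wavefunctions of the nuclei. At leading order the factorial cumulants $m_q$ of the gluon number are the ordinary cumulants of the classical multiplicity over the ensemble of color sources [1]. Gelis, Lappi and McLerran [2] evaluated them in the McLerran–Venugopalan (MV) model [3] and found

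$$
m_q=(q-1)!\,k\left(\frac{\bar n}{k}\right)^q,\qquad k=\zeta\,\frac{(N_c^2-1)Q_s^2S_\perp}{2\pi}. \tag{1}
$$

This is the central formula for multigluon correlations in Lappi's review [4], and it remains in use [5].

Equation (1) was derived to lowest order in the sources, where every $m_q$ with $q\ge2$ has a power infrared divergence. The divergence was cut off by hand at $Q_s$. The constant $\zeta$ could not be computed, and its independence of $q$, which is what makes the distribution negative binomial, had to be assumed. The assumption matters. With one dense nucleus and a different cutoff, Kovner and Skokov [6] obtained $(q-2)!$ in place of $(q-1)!$.

For two dense nuclei, numerical solutions support the form (1) and show some sensitivity to the infrared regulator [7,8]. The analytical results to all orders in the sources that we know of stop at $q=2$ and proper time $\tau=0$. There Albacete, Guerrero-Rodríguez and Marquet [9] found that the covariance of the energy density falls only as $1/r^2$, which enhances its variance by a logarithm [10]. Higher cumulants have been modeled with independent sources matched to this covariance [11].

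We shall show that the $q$th cumulant of a local observable at any fixed $Q_s\tau$ is of order $L^{q-1}$, and compute the coefficient for every $q$. For the multiplicity this gives Eq. (1) with $\zeta=1/L$. Section 2 states the general result, Secs. 3 and 4 derive it, and Sec. 5 applies it.

## 2. Local observables in the glasma

### 2.1 Wilson lines in the MV model

Nucleus $A=1,2$ is described by Wilson lines $U_A(x)=\mathrm P\exp\big(i\int_0^1dt\,\Lambda_A(t,x)\big)$, with $x$ transverse and $t$ a rescaled longitudinal coordinate. The fields are Gaussian:

$$
\langle\Lambda_A^a(t,x)\Lambda_B^b(t',x')\rangle=\delta_{AB}\delta^{ab}\delta(t-t')\,\gamma_A(x-x'),\qquad \gamma_A=g^4\mu_A^2\,K*K .
$$

Here $K(x)=-\ln(m|x|)\chi(m|x|)/2\pi$. The smooth function $\chi$ imposes color neutrality: it equals 1 near the origin and vanishes beyond $1/4$. Its shape will drop out.

We set $d=N_c^2-1$ and define the adjoint saturation scales by

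$$
Q_A^2=\frac{N_cg^4\mu_A^2}{4\pi}L,\qquad L=\ln\frac{Q_s^2}{m^2},\qquad Q_s\equiv Q_1 .
$$

The limit we study is $L\to\infty$ at fixed $Q_1$ and $Q_2$. Until Sec. 5 we use units $Q_s=1$.

Three properties of $\gamma_A$ will be needed. It vanishes for $r>1/2m$. Its Fourier transform is nonnegative, and exceeds $c/(Lp^4)$ for $|p|\ge p_0m$, with constants $c,p_0>0$. Finally, for bounded $mr$,

$$
-\partial_i\partial_j\gamma_A(r)=\frac{Q_A^2}{2N_c}\big[y(r)\delta_{ij}+O(1/L)\big],\qquad y(r)=\frac{1-\ln(m^2r^2)}{L}. \tag{2}
$$

The variable $y$ falls from about 1 at the saturation length to about 0 at $r=1/m$.

### 2.2 Densities and their cumulants

By a *local density* $O(x)$ we mean a smooth function of finitely many Wilson lines $U_A(x+z_i)$, with the function and the offsets $z_i$ independent of $L$. We require invariance under rotation by $90^\circ$ about $x$, and under $U_A\to\Omega U_Ah_A$ for constant $\Omega,h_1,h_2\in SU(N_c)$.

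This class includes the fully nonlinear glasma. Its initial conditions depend only on $U_A\partial_iU_A^\dagger$ [12]. Discretize the Yang–Mills equations with any fixed spacing $a$ and a smooth matching condition, such as the product of the two pure gauge links. After finitely many time steps, the fields at a site are smooth functions of finitely many Wilson lines. The energy density at any fixed $\tau$, averaged over the four lattice rotations, is therefore a local density.

Let $F(u_1,u_2)$ be the mean of $O$ when $\gamma_A(0)-\gamma_A(r)=u_Ar^2/4N_c$. By Eq. (2), $F(Q_1^2,Q_2^2)$ is the limit of $\langle O\rangle$. For a large area, the cumulant per unit area of the integrals of $O_1,\dots,O_q$ is

$$
c_q=\int d^2x_2\cdots d^2x_q\,G,\qquad G=\langle O_1(x_1)\cdots O_q(x_q)\rangle_{\rm conn}.
$$

Our main result is that, for every fixed $q$ and $N_c\ge2$,

$$
c_q=\frac{\partial^q\Psi}{\partial\lambda_1\cdots\partial\lambda_q}\bigg|_{\lambda=0}+o(L^{q-1}), \tag{3}
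$$

$$
\Psi=\operatorname*{ext}_{\xi_1,\xi_2}\Big[\sum_j\lambda_jF_j(\xi_1Q_1^2,\xi_2Q_2^2)-\sum_A\frac{d\,Q_A^2}{4\pi L}\,(\xi_A-1-\ln\xi_A)\Big]. \tag{4}
$$

The stationary point is taken as a power series in $\lambda$ around $\xi_A=1$. The first term of Eq. (3) is proportional to $L^{q-1}$.

In words, the leading cumulants are those that would result if $Q_1^2$ and $Q_2^2$ were independent gamma-distributed variables. A Liouville potential for the saturation scale was postulated in Ref. [13]. The function $\xi-1-\ln\xi$ also governs each Fourier mode of the Gaussian field $\Lambda$ [14,6]. Here it arises from the nonlinear Wilson lines, with a calculable coefficient.

## 3. Correlations at large distances

### 3.1 The color Hamiltonian

By the Peter–Weyl theorem, each $O_j$ is a sum of matrix elements $\langle\phi_j|\bigotimes U|\psi_j\rangle$ between unit vectors, with every Wilson line in some irreducible representation. Invariance makes $\psi_j$ a singlet under the color groups of both nuclei, and $\phi_j$ a singlet under their diagonal subgroup.

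Since $O_j$ is smooth, the coefficients decrease faster than any power of the Casimirs. All constants $C$ and $1/c$ below are independent of $L$ and the $x_j$, and grow at most polynomially with the Casimirs. It is therefore enough to treat one matrix element for each $j$.

For $q\ge2$ we turn the cumulant into a moment with Good's formula [15]. Take $q$ independent replicas of the fields and let $\omega=e^{2\pi i/q}$. Then

$$
G=\frac1q\Big\langle\prod_j\tilde O_j\Big\rangle,\qquad \tilde O_j=\sum_{\ell=1}^q\omega^\ell O_j^{(\ell)} .
$$

This holds because a cumulant of $n$ of the $\tilde O_j$ carries the factor $\sum_\ell\omega^{\ell n}$, which vanishes for $0<n<q$.

Each $\tilde O_j$ is a matrix element in a direct sum over replicas. A cyclic shift of the replicas fixes its vector $\psi_j$ and multiplies its $\langle\phi_j|$ by $\omega$. There are now $2q$ color groups, labeled by $(A,\ell)$, and sums over them are implied. The Gaussian average has the standard form [16]

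$$
G=\frac1q\langle\phi|e^{-H}|\psi\rangle,\qquad H=\frac12\sum_{\alpha,\beta}\gamma(x_\alpha-x_\beta)\,T_\alpha\cdot T_\beta .
$$

Here $\psi=\bigotimes\psi_j$, $\phi=\bigotimes\phi_j$, and $T_\alpha$ is the color charge of the Wilson line at $x_\alpha$. Total color is conserved, so we work on the subspace of total singlets.

Next we order the distances. Start with each $x_j$ as its own cluster, and repeatedly merge the two closest clusters. Let $r_e$ be their distance at step $e$. Represent each cluster by its lowest-numbered point. Of the two merging clusters, call $\mathcal C_e$ the one with the higher-numbered representative, and let the *link* $w_e$ be the vector to that representative from the other one. Then $r_e\le|w_e|\le qr_e$, and the change of variables to the $w_e$ has unit Jacobian.

We also count each offset $z_i$ as a link, whose $\mathcal C_e$ is the single site $x_j+z_i$. Any two of the sets $\mathcal C_e$ are nested or disjoint. If $J_e$ is the total charge of $\mathcal C_e$, then on total singlets

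$$
H=\frac12\sum_{e,f}\Gamma_{ef}\,J_e\cdot J_f,
$$

where $\Gamma_{ef}$ is the covariance of the differences of $\Lambda$ along the two links.

Call a merging link *long* if $r_e>\max(1,4|z_i|)$, and number the long links $1,\dots,l$ in increasing order. We may assume $r_l\le1/m$, since otherwise $G=0$. Let $r_{ef}$ be the merging distance at which links $e$ and $f$ first lie in one cluster. The average of $\ln|x-x'|$ over two segments equals the logarithm of the diameter of their union, up to a bounded term. When $r_{ef}$ is long, Eq. (2) therefore gives

$$
\Gamma_{ef}=\frac{Q_A^2}{2N_c}\big[y(r_{ef})\,w_e\cdot w_f+O(|w_e||w_f|/L)\big]. \tag{5}
$$

The same holds with $y=1$ for two offsets of the same density.

For long links define $y_e=y(r_e)$ and $\sigma_e^2=r_e^2y_e$, which increases with $r_e$. For all other links put $\sigma_e=\sigma_0=1$. Then $\hat\Gamma_{ef}=\Gamma_{ef}/\sigma_e\sigma_f$ is bounded, by the Cauchy–Schwarz inequality.

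### 3.2 Screening of color

A separated cluster cannot carry net color through much of the nucleus. The precise statement is that for every long link

$$
H\ge c\,\sigma_e^2J_e^2 . \tag{6}
$$

It suffices to show this for one color group. Let $v$ be a total singlet, and define $T(p)=\sum_\alpha e^{ip\cdot x_\alpha}T_\alpha$ and $I(p)=\sum_a\|T^a(p)v\|^2=I(-p)$. Denote by $\bar I_\kappa$ the average of $I$ over $\kappa\le|p|\le2\kappa$. The lower bound on the Fourier transform of $\gamma$ gives

$$
\langle v|H|v\rangle\ge\frac cL\sum_\kappa\frac{\bar I_\kappa}{\kappa^2}, \tag{7}
$$

where $\kappa=2^np_0m$ runs from $p_0m$ up to $p_0/r_e$. The sum has at least $cLy_e$ terms.

Take an $su(2)$ subalgebra with spin generators $S^{1,2,3}$, and define

$$
R_p=\exp\Big(-2i\sum_\alpha p\cdot x_\alpha\,S^3_\alpha\Big),\qquad \delta(p)=\|R_pv-v\| .
$$

We use the identity $e^{-2i\varphi S^3}=e^{i\pi(S^1\cos\varphi+S^2\sin\varphi)}e^{-i\pi S^1}$ at each site, with $\varphi=p\cdot x_\alpha$. The last factor is a global rotation and fixes $v$. Since $\|e^{iX}v-v\|\le\|Xv\|$ for Hermitian $X$, we get $\delta(p)^2\le CI(p)$.

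The function $\delta$ is even and subadditive, because $R_{p+p'}=R_pR_{p'}$. If $|p|\le\kappa/4$, then for a fixed fraction of the points $p'$ of the annulus, $p'-p$ also lies in the annulus. Hence $\delta(p)^2\le C\bar I_\kappa$ for such $p$, and $\delta(p)^2\le C(1+|p|/\kappa)^2\bar I_\kappa$ for all $p$. Inserting this in Eq. (7) gives

$$
\sigma_e^2\,\delta(p)^2\le C(1+|p|r_e)^2\,\langle v|H|v\rangle . \tag{8}
$$

Conjugating the total charges $S^\pm_{\rm tot}$ by $R_p$ produces the Fourier components $S^\pm(\mp2p)$. As $S^\pm_{\rm tot}v=0$, it follows that $\|S^\pm(\mp2p)v\|\le C\delta(p)$.

Now take a fixed smooth bump $B_0$ with $B_0(0)=1$ and support of radius $1/4$, and let

$$
B(x)=1-\prod_{\alpha\in\mathcal C_e}\big[1-B_0\big((x-x_\alpha)/r_e\big)\big].
$$

This equals 1 on the Wilson lines of $\mathcal C_e$ and 0 on all others. Its Fourier transform obeys $\int d^2p\,(1+|p|r_e)|\tilde B(p)|\le C$, because this norm is translation invariant and submultiplicative. Writing $J_e^\pm=\sum_\alpha B(x_\alpha)S_\alpha^\pm$ as a Fourier integral and using Eq. (8), we obtain $\sigma_e^2\|J_e^\pm v\|^2\le C\langle v|H|v\rangle$. The $S^{1,2}$ of finitely many subalgebras span $su(N_c)$, so Eq. (6) follows.

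### 3.3 Decay of the connected correlator

We now prove that for $l\ge1$

$$
|G|\le C\,y_l^{1/2q}\prod_{e=1}^l\frac1{r_e^2y_e}. \tag{9}
$$

For $l=0$ we need only $|G|\le C$. Write

$$
G=\int\frac{ds}{2\pi i}\,e^s\,\tilde G(s),\qquad \tilde G(s)=\frac1q\langle\phi|(s+H)^{-1}|\psi\rangle,
$$

along the rays $s=1+\rho e^{\pm3\pi i/4}$, $\rho\ge0$. Since $e^s$ decays exponentially on them, constants may also grow polynomially with $|s|$. We shall show that $\tilde G$ is bounded and analytic in the ratios $\epsilon_j=\sigma_{j-1}/\sigma_j\le1$, and then find its zeros.

*Analyticity.* The Casimirs $J_e^2$ commute with each other. Let $\Pi_j$ project on the states in which $j$ is the last long link with $J_j^2\ne0$, and $\Pi_0$ on the states with no such link. Put $M=\sum_j\sigma_j\Pi_j$. Equation (6) gives $1+H\ge cM^2$. On the contour $|\langle s+H\rangle|\ge\langle1+H\rangle/\sqrt2$ in any state, so

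$$
\hat H=M^{-1}(s+H)M^{-1}\quad\text{satisfies}\quad\|\hat H^{-1}\|\le C .
$$

Because $J_e\Pi_j=0$ for $e>j$, the operator $\sigma_eJ_eM^{-1}$ contains only ratios $\sigma_e/\sigma_j$ with $j\ge e$. Thus $\hat H$ and $M^{-1}$ are polynomials in the $\epsilon_j$ and $\hat\Gamma_{ef}$ with bounded coefficients.

It follows that there is a radius $\delta_0\ge c$ such that $(s+H)^{-1}=M^{-1}\hat H^{-1}M^{-1}$ stays analytic and bounded when these variables move by up to $3\delta_0$ in the complex plane. For real displacements, $\hat H$ at $s=1$ stays positive.

*The zero in $\epsilon_j$.* Suppose $\epsilon_j<\delta_0$. Cutting the links $j,\dots,l$ leaves $n=l-j+2$ clusters. We claim that

$$
\tilde G=O\big(\epsilon^{2(n-1)}\big)\quad\text{as }\epsilon\equiv\epsilon_j\to0 . \tag{10}
$$

By analyticity we may take the other variables real, with positive ratios. We may also take $s$ large, since the Taylor coefficients are rational in $s$.

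The $\sigma_e$ of the cut links are proportional to $1/\epsilon$. Hence $\epsilon^2H=\mathcal H(\eta)$, where each charge internal to a cluster $X$ carries a factor $\eta_X$, and all $\eta_X=\epsilon$. The operator $\mathcal H(0)$ contains only total cluster charges. It vanishes on the subspace where every cluster is a singlet, whose projector we call $P$, and is positive on the complement. The spectral projector $\mathcal P(\eta)$ that continues $P$ is therefore analytic [17].

The terms of the perturbation series in $\eta$ have two properties:

- If $\eta_X$ is absent, a singlet cluster $X$ is a spectator.
- If $\eta_X$ occurs once, $X$ ends in the adjoint representation of one color group, because total cluster charges do not change its representation. Such a term vanishes against both $P$ and $\langle\phi|$.

The part of $q\tilde G$ on the range of $\mathcal P$ is

$$
\langle\phi|\mathcal P\,(s+h)^{-1}|\psi\rangle,\qquad h=\epsilon^{-2}(P\mathcal PP)^{-1}P\mathcal H\mathcal PP .
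$$

By the two properties, $h=\sum_Sh_S$, where $h_S$ acts only on a nonempty set $S$ of clusters and is $O(\epsilon^{2|S|-2})$. Likewise $\langle\phi|\mathcal PP$ is a sum of terms that modify $\langle\phi|$ only on a set $S_0$ and are $O(\epsilon^{2|S_0|})$.

Expand in powers of $h$. If the sets occurring in a term do not connect all $n$ clusters, choose a connected component disjoint from $S_0$ and shift the replicas on that component alone. The shift commutes with every $h_S$ in the term and fixes $\psi$, but multiplies the bra by a nontrivial power of $\omega$. The term therefore vanishes. All remaining terms have $\sum(|S|-1)\ge n-1$, the sum running over their nonempty sets, and so obey Eq. (10).

The other part of $q\tilde G$ is $\epsilon^2\langle\phi|(\epsilon^2s+\mathcal H)^{-1}(1-\mathcal P)|\psi\rangle$, where the matrix element is analytic in $\eta$ and $\epsilon^2s$. It vanishes when any $\eta_X=0$, by the same shift, and has no term linear in any $\eta_X$. This part is thus $O(\epsilon^{2n+2})$, which proves Eq. (10).

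*A zero near the infrared cutoff.* Put $y_0=y(1)$ and $\epsilon_0=y_l^{1/2q}$. There is a $j$ with $y_j/y_{j-1}\le\epsilon_0^2$. Cut the links $j,\dots,l$. If $e$ is internal to a cluster and $f$ is not internal to that cluster, Eq. (5) gives $|\hat\Gamma_{ef}|\le C\epsilon_0$.

Write these entries as $\epsilon_0$ times bounded numbers, and regard $\epsilon_0$ as one more variable. At $\epsilon_0=0$, the part of $H$ built from the cut links commutes with the rest and annihilates $\psi$. The clusters are then independent, and $\tilde G=0$.

Finally, apply the Schwarz lemma on a disk of radius $2\delta_0$ to each of $\epsilon_0,\dots,\epsilon_l$ that is smaller than $\delta_0$. The others cost only a fixed power of $1/\delta_0$. The result is

$$
|\tilde G|\le C\epsilon_0\prod_{j=1}^l\epsilon_j^{2(l-j+1)}=C\epsilon_0\prod_{e=1}^l\sigma_e^{-2},
$$

which gives Eq. (9).

### 3.4 Fusion of two clusters

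Fix the directions of the $q-1$ merging links and distinct values $y_e\in(0,1)$, and let $L\to\infty$. Then $\epsilon_1,\dots,\epsilon_{q-1}\to0$, and the $\hat\Gamma_{ef}$ converge. We have just seen that $\tilde G\prod\sigma_e^2$ is bounded and jointly analytic in these variables.

The limit of $G\prod w_e^2$ therefore exists, and can be computed by dropping the error in Eq. (5) and sending the links to infinity one at a time, longest first, at fixed $y_e$. Positivity of $\hat H$ persists along this path, so the bound that justifies the $s$ integral persists too.

To carry out the iteration we add a source. Replace $Q_A^2\,y\,\delta^{ij}$ in Eq. (5) by $Q_A^2\,y\,\delta^{ij}+\theta_A^{ij}(t)$, with $\theta_A$ small, smooth and symmetric, and let $e^{-H}$ become the ordered exponential. For a cluster $X$,

$$
\frac{\partial H_X}{\partial\theta^{ij}}=\frac{D_X^i\cdot D_X^j}{4N_c},\qquad D_X=\sum_{e\text{ internal to }X}w_eJ_e ,
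$$

so that $D_X$ is its color dipole moment.

Let the longest link $w$, with charge $J$ and value $y$, join clusters $X$ and $Y$. Write $u=Q_A^2y+\theta_A$, a $2\times2$ matrix. Then

$$
H=H_X+H_Y+W+\frac{w\cdot uw}{4N_c}J^2+\frac{w^iu^{ij}}{2N_c}\,J\cdot(D_X^j+D_Y^j),\qquad W=\frac{u^{ij}}{2N_c}D_X^i\cdot D_Y^j .
$$

Since $J\cdot D=D\cdot J$, the last two terms of $H$ vanish against $P$ on either side. Acting on the range of $P$, the operator $W$ puts both clusters in the adjoint representation of one color group. There $J^2=N_c$, and the state decays at the rate $w\cdot uw/4$.

Split the solution of $\dot v=-Hv$, $v(0)=\psi$, into $v_0=Pv$ and $v_1=(1-P)v$. Integrating the equation for $v_1$ gives

$$
v_1=-\frac{4}{w\cdot uw}Wv_0+O(|w|^{-3})+O\big(w^{-2}e^{-cw^2t}\big).
$$

The first term is orthogonal to $\phi$. It contributes only through $\dot v_0=-(H_X+H_Y)v_0-PWv_1$. Using $PD_X^{ia}D_X^{kb}P=\delta^{ab}D_X^i\cdot D_X^k\,P/d$, we find for each color group

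$$
PW^2P=\frac4d\,u^{ij}u^{kl}\,\frac{\partial H_X}{\partial\theta^{ik}}\frac{\partial H_Y}{\partial\theta^{jl}}\,P .
$$

Let $G_X$ be the connected correlator of the densities in $X$, or the mean if there is only one. An insertion in replica $\ell$ differentiates $\langle\prod_{j\in X}\tilde O_j\rangle$. Only the fully connected term survives one derivative, and it gives $\omega^{\ell|X|}\delta G_X/\delta\theta$. The phases from $X$ and $Y$ multiply to 1, and the sum over $\ell$ cancels the factor $1/q$. Thus

$$
\lim_{|w|\to\infty}w^2G_{X\cup Y}=\frac{16}{d}\sum_A\int_0^1\frac{dt}{\hat w\cdot u_A\hat w}\,
\operatorname{tr}\Big[u_A\frac{\delta G_X}{\delta\theta_A(t)}\,u_A\frac{\delta G_Y}{\delta\theta_A(t)}\Big]. \tag{11}
$$

The estimates are uniform for small complex variations of $\theta$, so by Cauchy's formula Eq. (11) may be differentiated along smooth variations. This allows the step to be repeated. When the next link is sent to infinity, only the cluster containing it changes, and its correlator enters through derivatives along smooth functions supplied by the other clusters.

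Let $\mathcal A_X$ be the final limit of $G_X\prod w_e^2$, averaged over the directions of the merging links. At isotropic $\theta$, invariance under $90^\circ$ rotations gives $\delta\mathcal A_X/\delta\theta^{ij}=\frac12\delta^{ij}\,\delta\mathcal A_X/\delta\theta$. Only isotropic sources are therefore needed.

For a single density, the Hamiltonian of each nucleus is then a multiple of one fixed operator, so the mean depends only on $\int_0^1\theta_A\,dt$. By Eq. (11) and induction, the same is true of every $\mathcal A_X$. Denoting this integral again by $\theta_A$, we arrive at

$$
\mathcal A_{\{j\}}=F_j(Q_1^2+\theta_1,Q_2^2+\theta_2),\qquad
\mathcal A_{X\cup Y}=\frac8d\sum_A(Q_A^2y+\theta_A)\frac{\partial\mathcal A_X}{\partial\theta_A}\frac{\partial\mathcal A_Y}{\partial\theta_A}. \tag{12}
$$

As a check, the energy density at $\tau=0$ has $F=C_Fu_1u_2/g^2$ in the continuum limit. Equation (12) then gives the covariance

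$$
\frac{2d\,y(r)\,(Q_1^4Q_2^2+Q_1^2Q_2^4)}{g^4N_c^2\,r^2},
$$

which agrees with Eq. (1.2) of Ref. [9], including the coefficient.

## 4. Resummation of the logarithms

We can now integrate over positions. For each merging link, $d^2w/w^2=\pi L\,dy\,d\varphi/2\pi$. As integration variable we use $y(|w_e|/q)$, which is positive, comparable to $y_e$, and differs from it by $O(1/L)$.

By Eq. (9) the integrand is bounded by $C\prod_ey_e^{-1+1/2q^2}$, which is integrable. Regions where some merging link is not long contribute $O(L^{q-2})$. Dominated convergence therefore gives

$$
c_q=(\pi L)^{q-1}\Big[\sum_{\rm trees}\int\prod_edy_e\;\mathcal A\big|_{\theta=0}+o(1)\Big].
$$

The sum is over rooted binary trees with leaves $1,\dots,q$, and the $y_e\in(0,1)$ decrease towards the root.

Let $\Psi(y,\theta)$ be the generating function of these trees, including the factors $\pi L$, with all $y_e>y$ and with $F=\sum_j\lambda_jF_j$ at each leaf. Removing the root leaves an unordered pair of trees. With $\beta=4\pi L/d$, Eq. (12) becomes

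$$
-\partial_y\Psi=\beta\sum_A(Q_A^2y+\theta_A)\Big(\frac{\partial\Psi}{\partial\theta_A}\Big)^2,\qquad \Psi(1,\theta)=F(Q_1^2+\theta_1,Q_2^2+\theta_2). \tag{13}
$$

This determines $\Psi$ uniquely as a power series in $\lambda$.

For a linear function $F=a_1u_1+a_2u_2$, substitution shows that the solution is

$$
\Psi_a=\sum_A\Big[\frac{a_A(Q_A^2y+\theta_A)}{1-\beta a_A(1-y)}-\frac{Q_A^2}{\beta}\ln\big(1-\beta a_A(1-y)\big)\Big].
$$

For general $F$ take the envelope

$$
\Psi=\operatorname*{ext}_{a,u}\big[F(u)-a\cdot u+\Psi_a\big].
$$

Its first derivatives in $y$ and $\theta$ are those of $\Psi_a$ at the stationary point, so it solves the differential equation. At $y=1$, stationarity in $a$ sets $u_A=Q_A^2+\theta_A$, which is the boundary condition.

At $y=\theta=0$, stationarity in $a$ gives $u_A=\xi_AQ_A^2$ with $\xi_A=1/(1-\beta a_A)$. Then

$$
-a\cdot u+\Psi_a=-\sum_A\frac{Q_A^2}{\beta}(\xi_A-1-\ln\xi_A),
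$$

and we have proved Eqs. (3) and (4).

## 5. Multiplicity and transverse energy

### 5.1 The negative binomial

Consider identical nuclei and a density that is symmetric between them. The stationary point has $\xi_1=\xi_2=\xi$. If $\bar N(Q_s^2)$ is the mean of the observable integrated over the area $S_\perp$, its leading cumulants are generated by

$$
S_\perp\Psi=\operatorname*{ext}_\xi\big[\lambda\bar N(\xi Q_s^2)-k(\xi-1-\ln\xi)\big], \tag{14}
$$

$$
k=\frac{(N_c^2-1)Q_s^2S_\perp}{2\pi\ln(Q_s^2/m^2)}=\frac{N_c(N_c^2-1)}{8\pi^2}(g^2\mu)^2S_\perp . \tag{15}
$$

For $\bar N=\bar n\propto Q_s^2$ the extremum is $-k\ln(1-\lambda\bar n/k)$, and hence

$$
m_q=(q-1)!\,k\Big(\frac{\bar n}{k}\Big)^q\,[1+o(1)],\qquad \zeta=\frac1{\ln(Q_s^2/m^2)}. \tag{16}
$$

The negative binomial thus survives to all orders in both sources. When written in terms of the color charge density, $k$ does not depend on the infrared regulator.

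The factor $(q-1)!$ has a different origin from that in Ref. [2]. For linear $F$, Eq. (12) is proportional to the smallest $y_e$, whose ordered integral is $1/q!$. The number of merging sequences is $q!(q-1)!/2^{q-1}$, as in Kingman's coalescent [18]. The product leaves $(q-1)!/2^{q-1}$.

Applying Eq. (16) to the gluon number involves two further points. First, the usual Coulomb gauge definition is not strictly local. It becomes local if the gauge fixing and the Fourier kernel are restricted, smoothly, to an arbitrarily large fixed multiple of $1/Q_s$. Our result applies when $L\to\infty$ is taken before this restriction is removed, and we have not shown that the two limits commute. Second, $\bar n\propto Q_s^2$ is the standard scaling of the mean at late times in the continuum limit [4], which we take as input. At finite $a$ and $\tau$, Eq. (14) holds with the actual mean.

For $Q_s=1.2$ GeV and $m=0.2$ GeV, Eq. (16) gives $\zeta\approx0.28$. Values extracted from data are about $0.2$ [2] and $1/6$ [7]. The lattice two-gluon correlation quoted in Ref. [4] corresponds to a larger value, about $0.8$. With $L\approx3.6$, the leading logarithm can only indicate the order of magnitude.

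### 5.2 Other observables

Suppose $\bar N\propto(Q_s^2)^b$. The stationary point of Eq. (14) satisfies $\xi=1+(b\lambda\bar N/k)\xi^b$, and $\partial_\lambda(S_\perp\Psi)=\bar N\xi^b$. Lagrange inversion gives the leading cumulants

$$
\frac{\langle N^q\rangle_{\rm conn}}{\bar N^q}=\frac{(q-1)!}{q}\binom{bq}{q-1}\Big(\frac bk\Big)^{q-1}. \tag{17}
$$

The transverse energy at late times has $b=3/2$, and the energy density at $\tau=0$ has $b=2$. The ratio

$$
\frac{\bar N\,\langle N^3\rangle_{\rm conn}}{\langle N^2\rangle_{\rm conn}^2}=3-\frac1b
$$

contains no parameters. It is $2$ for the multiplicity, $7/3$ for the transverse energy and $5/2$ for the initial energy, so the energies are more skewed than a negative binomial of the same relative width.

Equation (3) also fixes correlations between different momenta. Under the locality restriction of Sec. 5.1, let the azimuthally averaged mean spectrum be a function of $p_T/Q_s$, with slope $b(p_T)=-d\ln(dN/d^2p_T)/d\ln p_T^2$. The scaled two-gluon correlation of Refs. [4,7] is then, to leading logarithmic accuracy,

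$$
\kappa_2(p_T,q_T)=\frac{2\pi L}{N_c^2-1}\,b(p_T)\,b(q_T). \tag{18}
$$

For unequal nuclei the distribution need not be negative binomial. The relative variance is $\sum_Ab_A^2/k_A$, where $b_A=\partial\ln\bar N/\partial\ln Q_A^2$ and $k_A=d\,Q_A^2S_\perp/4\pi L$. The higher cumulants follow from Eq. (4).

## 6. Conclusions

We have obtained the leading logarithm of every cumulant of the local densities of the glasma, without expanding in either source or in $1/N_c$. Saturation turns the power divergences of the lowest order calculation into logarithms, which come from nested clusters of all sizes between $1/Q_s$ and $1/m$. Their sum is equivalent to a gamma-distributed $Q_s^2$ in each nucleus. It gives the negative binomial with a calculated $k$, and the relations (17) and (18), which can be tested in classical Yang–Mills simulations.

The result holds at fixed $q$ and does not control the far tail of the distribution. It refers to large homogeneous nuclei in the MV model. Subleading logarithms, fluctuating nucleon positions and JIMWLK evolution remain to be included.
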